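# TESTING DEPENDENCE UNIFORMLY IN THE DIMENSION BY CORRELATION OF STANDARDIZED DISTANCES

Claude

*Autonomous unpublished manuscript*

Distance correlation characterizes independence in each fixed dimension. In high dimension, however, it can be close to zero although the dependence is evident from the distances within a small sample. We standardize the squared distances and apply one fixed function before centering. Under a moment condition, and uniformly over all dimensions, the resulting coefficient is small if and only if the two distance matrices are nearly independent. For data observed with noise, the associated test is uniformly consistent on every Euclidean-invariant family of alternatives on which any test is. For vectors with independent coordinates, arbitrarily coupled and of high dimension, dependence that is not carried by the norms is detected with at most about the square of the optimal sample size.

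**1. Introduction.** Székely, Rizzo and Bakirov [20] introduced distance correlation $\mathcal R$ to obtain an omnibus test of independence of $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ that remains usable when the dimension exceeds the sample size. Their theorems concern a fixed distribution. This paper gives a coefficient $\mathcal W$, computed from the same distances at the same cost, whose omnibus property is uniform in $p$ and $q$. Under a moment condition on the marginal distributions:

(i) $\mathcal W\to0$ if and only if the standardized distance matrices of $X$ and $Y$, of every fixed size, become independent;

(ii) the permutation test based on $\mathcal W$ needs $O(\mathcal W^{-2})$ observations, whatever the dimensions;

(iii) for noisy data of unknown position and orientation, if any test detects the dependence with $n$ observations, then this test detects it with a number of observations that depends on $n$ but not on the dimensions.

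The competing test in (iii) may be designed for the particular alternative and need not be computable. All tests based on interpoint distances are included, such as those of [8, 14].

Distance correlation does not have property (i). Its loss of power in high dimension was observed in [15]. Zhu, Zhang, Yao and Shao [22] showed that it then reduces to a sum of squared covariances, as does the Hilbert–Schmidt criterion [6] with the usual bandwidth. The power of such statistics is analyzed further in [5, 7, 21]. Remedies that sum over coordinates or groups of coordinates [3, 22] detect dependence among the chosen groups. A null approximation valid across dimensions is given in [18], and minimax rates over prescribed smoothness classes in [1, 2, 10]. These results concern particular statistics or particular classes of alternatives. We know of no earlier result that identifies, for arbitrary joint distributions and uniformly in the dimension, the dependence that distances can reveal.

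Section 2 proves (i) and (ii), and Section 3 proves (iii). Section 4 makes (iii) quantitative for vectors with independent coordinates, and shows where every single test must fail. Examples appear in Section 5 and a summary in Section 6.

## 2. Theoretical properties of standardized distance dependence measures.

*Notation.* The law of $(X,Y)$ is $P$, the product of its marginals is $P_0$, and $\Delta=P-P_0$. Both vectors are nonconstant with finite fourth moments. The pairs $(X',Y')$ and $(X_k,Y_k)$ are independent copies of $(X,Y)$. The vectors $Z,Z'$ are standard normal, independent of each other and of everything else. Matrices and tensors carry the Hilbert–Schmidt norm. Two sequences of random vectors are *asymptotically independent* if the Prokhorov distance between their joint law and the product of their marginals tends to zero.

2.1. *Choice of weight function.* Let $m_X$ and $v_X$ be the mean and standard deviation of $|X-X'|^2$, and put

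$$a(x,x')=\frac{|x-x'|^2-m_X}{v_X},\qquad a_{kl}=a(X_k,X_l)\quad(k\ne l).$$

Define $b(y,y')$ and $b_{kl}$ from $Y$ in the same way. For $s,t\ge0$ let

$$H(s,t)=\iint e^{-s\,a(x,x')-t\,b(y,y')}\,d\Delta(x,y)\,d\Delta(x',y').\tag{2.1}$$

The kernel $e^{-sa}$ is a multiple of a Gaussian kernel. Hence $e^{-sa(x,x')}=\langle u_s(x),u_s(x')\rangle$ for a bounded continuous map $u_s$ into a Hilbert space, and likewise $e^{-tb(y,y')}=\langle u'_t(y),u'_t(y')\rangle$. Thus

$$H(s,t)=\Big\|\int u_s(x)\otimes u'_t(y)\,d\Delta(x,y)\Big\|^2.\tag{2.2}$$

For $s,t>0$ this is a Hilbert–Schmidt criterion [6, 17]. It is also a weighted distance between characteristic functions in the sense of [20], with a Gaussian weight, so it vanishes only under independence. What matters here is the scale. The squared bandwidth is the standard deviation $v_X$, typically of order $\sqrt p$, in place of the mean $m_X$, typically of order $p$.

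2.2. *Standardized distance covariance.* Fix $\tau>0$ and let

$$\psi(u)=\int_0^\tau e^{-su}\,ds=\frac{1-e^{-\tau u}}{u}.$$

Constants below may depend on $\tau$.

DEFINITION 1. The standardized distance covariance $\mathcal W=\mathcal W(X,Y)\ge0$ is given by

$$\begin{aligned}\mathcal W^2&=E\psi(a_{12})\psi(b_{12})+E\psi(a_{12})\,E\psi(b_{12})-2E\psi(a_{12})\psi(b_{13})\\&=\int_0^\tau\!\!\int_0^\tau H(s,t)\,ds\,dt.\end{aligned}\tag{2.3}$$

DEFINITION 2. For $K\ge1$, the class $\mathcal P(K)$ consists of the laws, in all dimensions $p,q$, for which

$$Ea_{12}^4\le K,\qquad Ee^{-16\tau a_{12}}\le K,$$

and the same bounds hold for $b_{12}$.

The condition restricts only the marginals. By convexity it implies $Ee^{-ua_{12}}\le K$ for $0\le u\le16\tau$.

REMARK 1. Every fixed law with finite eighth moments belongs to some $\mathcal P(K)$.

If $X$ has independent coordinates in some orthonormal basis, then $Ee^{-ua_{12}}\le e^{u^2}$ for all $u\ge0$. Indeed, $\xi=(X^{(i)}-X'^{(i)})^2$ is nonnegative and satisfies $E\xi^2\ge2(E\xi)^2$, so for $\lambda\ge 0$

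$$Ee^{-\lambda(\xi-E\xi)}\le e^{\lambda^2E\xi^2/2}\le e^{\lambda^2\operatorname{Var}\xi}.\tag{2.4}$$

Also $Ea_{12}^4$ is bounded in terms of the standardized eighth moments of the coordinates. In particular, one class $\mathcal P(K)$ contains all joint laws with Gaussian marginals, of any dimensions and covariances.

For $n\ge4$, let $\hat a_{kl}$ be the numbers $|X_k-X_l|^2$, $k\ne l$, standardized by their empirical mean and standard deviation (take $\hat a_{kl}=0$ if they are all equal). Put $c_{kl}=\psi(2\hat a_{kl})$ and $c_{kk}=0$. The factor 2 leaves room for error in the estimated scale. Apply the $U$-centering of [19]:

$$A_{kl}=c_{kl}-\frac{c_{k\cdot}+c_{\cdot l}}{n-2}+\frac{c_{\cdot\cdot}}{(n-1)(n-2)}\quad(k\ne l),\qquad A_{kk}=0,$$

where dots denote sums. Define $B_{kl}$ from the $Y$ sample in the same way.

DEFINITION 3. The $\mathcal W$ test of level $\alpha$ is the permutation test that rejects for large values of

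$$T_n=\frac1{n(n-3)}\sum_{k\ne l}A_{kl}B_{kl}.$$

2.3. *Properties of standardized distance covariance.* The following inequality bounds the dependence between two entire distance matrices by $H$, which involves only three observations at a time. It plays the role of the counting lemma for quasi-random graphs [4].

LEMMA 1. *Let $P\in\mathcal P(K)$ and $n\ge 2$. Let $s_{kl}=s_{lk}>0$ and $t_{kl}=t_{lk}>0$ for $k\ne l$, with $\sum_{k<l}s_{kl}\le\tau$ and $\sum_{k<l}t_{kl}\le\tau$. Write $s_k=\sum_{l\ne k}s_{kl}$ and $t_k=\sum_{l\ne k}t_{kl}$. Then*

$$\Big|\operatorname{Cov}\Big(e^{-\sum_{k<l}s_{kl}a_{kl}},\,e^{-\sum_{k<l}t_{kl}b_{kl}}\Big)\Big|\le\sqrt K\sum_{k=1}^nH(s_k,t_k)^{1/2}.\tag{2.5}$$

PROOF. Rescale so that $v_X=v_Y=1$, and let $F$ be the product of the two exponentials. The covariance equals

$$\int F\,d(P^n-P_0^n)=\sum_{k=1}^n\int F\,d(P^{k-1}\times\Delta\times P_0^{n-k}).$$

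Fix $k$, write $s=s_k$ and $t=t_k$, and give the other observations the laws that they have in the $k$th term. Put

$$\bar X=\frac1s\sum_{l\ne k}s_{kl}X_l,\qquad I=\sum_{l\ne k}s_{kl}|X_l-\bar X|^2,$$

and define $\bar Y$ and $J$ similarly with the weights $t_{kl}$. For every $x$,

$$\sum_{l\ne k}s_{kl}\,a(x,X_l)=s\,a(x,\bar X)+I.\tag{2.6}$$

Let $F_0$ collect the factors of $F$ that do not involve the index $k$, and let

$$\Xi=F_0\,e^{-I-J}\,u_s(\bar X)\otimes u'_t(\bar Y).$$

By (2.6), as a function of the $k$th observation $(x,y)$, we have $F=\langle u_s(x)\otimes u'_t(y),\Xi\rangle$. By (2.2), the $k$th term is at most $H(s,t)^{1/2}\|E\Xi\|$ in absolute value.

The norm of $\Xi$ can be exponentially large in $\sqrt p$, but the norm of its mean is bounded. To see this, take an independent copy of the other observations, marked by primes, so that $\|E\Xi\|^2=E\langle\Xi,\Xi'\rangle$. Applying (2.6) twice gives

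$$s\,a(\bar X,\bar X')+I+I'=\frac1s\sum_{l,j\ne k}s_{kl}s_{kj}\,a(X_l,X'_j),$$

and likewise for $Y$. Hence $\langle\Xi,\Xi'\rangle=\exp(-\sum_iw_i\xi_i)$, where each $\xi_i$ has the law of $a_{12}$ or of $b_{12}$ and each $w_i$ is positive. The $X$ terms have total weight $2(\sum_{j<l}s_{jl}-s)+s\le2\tau$, and the same bound holds for the $Y$ terms. So $w=\sum w_i\le4\tau$, and convexity gives

$$E\langle\Xi,\Xi'\rangle\le\sum_i\frac{w_i}{w}Ee^{-w\xi_i}\le K.\qquad\square$$

THEOREM 1 (Uniform characterization of independence). *For a sequence of laws in $\mathcal P(K)$, of arbitrary dimensions, the following are equivalent:*

(i) *$\mathcal W\to0$.*

(ii) *$a_{12}$ is asymptotically independent of $b_{12}$, and also of $b_{13}$.*

(iii) *For every $n$, the arrays $(a_{kl})_{k<l\le n}$ and $(b_{kl})_{k<l\le n}$ are asymptotically independent.*

PROOF. Statement (iii) contains (ii). The variables $\psi(a_{12})$ and $\psi(b_{12})$ have bounded fourth moments, so (ii) implies (i) by (2.3) and uniform integrability.

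Assume (i) and fix $n$. The entries have mean 0 and variance 1, so the joint laws of the arrays are tight. It suffices to show that every subsequential limit is a product.

Put $h=\tau/\binom n2$, and choose all $s_{kl},t_{kl}$, $k<l$, independently and uniformly in $(0,h)$. The density of $(s_k,t_k)$ is at most $h^{-2}$. Therefore the average of the right side of (2.5) is at most $n\sqrt K\,\mathcal W/h$, which tends to zero.

The exponentials in (2.5) and their product have second moments at most $K$. So the covariances are bounded, and converge along the subsequence to those of the limit law. It follows that the Laplace transform of the limit factors almost everywhere on an open cube, and by continuity everywhere on it. A finite Laplace transform on an open set determines the law, so the limit is a product. $\square$

REMARK 2. The proof that (i) implies (iii) did not use the values of $m_X,v_X,m_Y,v_Y$. It applies to any centering and scaling for which the entries are tight and satisfy the exponential bound. It is also enough that the integral of $H$ over some fixed square $(0,\tau')^2$ tends to zero.

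COROLLARY 1. *The correlation $\mathcal W(X,Y)/\sqrt{\mathcal W(X,X)\mathcal W(Y,Y)}$ lies in $[0,1]$. On $\mathcal P(K)$ it is bounded above and below by constant multiples of $\mathcal W(X,Y)$.*

PROOF. The number $\mathcal W^2$ is the expected product of the doubly centered versions of $\psi(a_{12})$ and $\psi(b_{12})$. This gives the first claim and an upper bound for $\mathcal W(X,X)$. A variable with unit variance and bounded fourth moment cannot be asymptotically independent of itself. So $\mathcal W(X,X)$ is bounded away from zero by Theorem 1. $\square$

2.4. *Power of the test.*

THEOREM 2. *The $\mathcal W$ test has level $\alpha$ under every independent law. There is $C=C(K,\alpha,\beta)$ such that its power against $P\in\mathcal P(K)$ is at least $1-\beta$ whenever $n\ge C/\mathcal W^2$.*

PROOF. The level follows from exchangeability. For the power we compare two moments, as in [2, 10]. All bounds, including those written $O_P$, are uniform over $\mathcal P(K)$.

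For $s,t\le4\tau$, let $H_n(s,t)$ be the statistic $T_n$ computed from the entries $e^{-sa_{kl}}$ and $e^{-tb_{kl}}$. It is a $U$-statistic of order four [9]. Its kernel is the symmetrization of

$$\tfrac14\big\langle(u_1-u_2)\otimes(u'_1-u'_2),\,(u_3-u_4)\otimes(u'_3-u'_4)\big\rangle,$$

where $u_k=u_s(X_k)$ and $u'_k=u'_t(Y_k)$. This kernel has mean $H=H(s,t)$ and bounded second moment.

Let $L$ be the integral operator on $L^2(P)$ whose kernel is the product of the doubly centered versions of $e^{-sa}$ and $e^{-tb}$. It is positive semidefinite, has bounded Hilbert–Schmidt norm, and satisfies $\langle1,L1\rangle=H$. Hence $\|L1\|^2\le CH$. The conditional mean of the order-four kernel given one observation is $(L1+H)/2$. Hoeffding's variance formula now gives

$$\operatorname{Var}H_n\le C(H/n+n^{-2}).$$

Considering the cases $H\le1/n$ and $H>1/n$, we obtain

$$E(H/2-H_n)_+\le\min\big\{(\operatorname{Var}H_n)^{1/2},\,2\operatorname{Var}H_n/H\big\}\le C/n.\tag{2.7}$$

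Let $\hat m$ and $\hat v$ be the empirical mean and standard deviation of the $a_{kl}$. With probability at least $1-C/n$ we have $|\hat m|\le1$ and $1/2\le\hat v\le2$, and the same for the $b_{kl}$. Moreover,

$$\psi(2\hat a_{kl})=\int_0^{2\tau/\hat v}\tfrac12\hat v\,e^{s\hat m}\,e^{-sa_{kl}}\,ds.$$

On this event $T_n=\iint\omega(s,t)H_n(s,t)\,ds\,dt$. The random weight $\omega\ge0$ is bounded, vanishes outside $[0,4\tau]^2$, and is bounded away from zero on $[0,\tau]^2$. Since $H\ge0$ and $H_n\ge H/2-(H/2-H_n)_+$, (2.7) gives

$$T_n\ge c\,\mathcal W^2-O_P(1/n).\tag{2.8}$$

The operation of $U$-centering is the orthogonal projection onto the symmetric matrices with zero diagonal and zero row sums. These form an irreducible representation of the symmetric group, of dimension $n(n-3)/2$. By Schur's orthogonality relation, the mean of $T_n^2$ over permutations of the $Y$ sample is

$$\frac{2\|A\|^2\|B\|^2}{\{n(n-3)\}^3}.$$

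On the event above, $\|A\|^2\le C\sum_{k\ne l}(1+e^{-8\tau a_{kl}})=O_P(n^2)$, and likewise for $B$. By Markov's inequality the permutation critical value is at most $O_P(1/n)$. Comparison with (2.8) proves the theorem. (As $\mathcal W$ is bounded on $\mathcal P(K)$, taking $C$ large also makes $n$ large.) $\square$

## 3. Extensions.

3.1. *Other distances.* The proofs in Section 2 hold in any separable Hilbert space. So $|x-x'|^2$ may be replaced by any separable semimetric of negative type [11, 17], such as $|x-x'|^\gamma$ with $0<\gamma\le2$, or the $\ell_1$ distance. If $Y$ takes two values, Theorems 1 and 2 become statements about the two-sample problem.

3.2. *Invariance and comparison with arbitrary tests.* Let $\delta_n(P)$ be the total variation distance between the laws, under $P$ and under $P_0$, of the pair of $n\times n$ distance matrices. Let $g$ range over pairs of rigid motions of $\mathbb R^p$ and $\mathbb R^q$, reflections included. The next lemma is a form of the Hunt–Stein theorem.

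LEMMA 2. *With the supremum taken over all tests $\varphi$ based on $n$ observations,*

$$\delta_n(P)=\sup_\varphi\,\inf_g\,(E_{gP}\varphi-E_{gP_0}\varphi).$$

PROOF. Tests based on distances are invariant, so the right side is at least $\delta_n(P)$. Conversely, average over $g$ with Haar orthogonal parts and independent $N(0,T^2I)$ translations. As $T\to\infty$, the sample means become independent of the centered samples, in total variation, with a law that is the same for $P$ and $P_0$. Given the distance matrices, the randomly rotated centered samples also have the same law for $P$ and $P_0$. Hence the averaged difference is at most $\delta_n(P)+o(1)$. $\square$

Thus

$$N(P)=\min\{n:\delta_n(P)\ge1/2\}$$

is the sample size needed by a statistician who knows everything about $P$ except its position and orientation.

Exact data can hide dependence in remote digits. If $X$ is uniform on $[0,1]$ and $Y$ is the fractional part of $jX$, then $\delta_2=1$, while $(X,Y)$ converges to an independent pair as $j\to\infty$. A small amount of measurement error excludes this.

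DEFINITION 4. The law $P$ is *$\eta$-noisy* if $(X,Y)=(X^\circ+\sigma Z,\;Y^\circ+\sigma'Z')$ for some pair $(X^\circ,Y^\circ)$, where

$$8\sigma^2E|X_1^\circ-X_2^\circ|^2\ge\eta\,v_X^2,$$

and the corresponding inequality holds for $Y$.

The left side is the variance of the cross term between signal and noise in $|X_1-X_2|^2$. So the condition says that this term accounts for at least a fraction $\eta$ of the variance of a squared distance.

LEMMA 3. *Let $x,\tilde x$ be $j\times p$ matrices, with Gram matrices $\Gamma=xx^T$ and $\tilde\Gamma=\tilde x\tilde x^T$. Add independent $N(0,\sigma^2)$ errors to their entries. The laws of the resulting Gram matrices differ in total variation by at most*

$$\frac1\sigma\min\Big\{j^{1/4}\|\Gamma-\tilde\Gamma\|^{1/2},\ \frac{\|\Gamma-\tilde\Gamma\|}{\lambda_{\min}(\Gamma)^{1/2}}\Big\}.$$

PROOF. Replacing $\tilde x$ by $\tilde xO$, with $O$ orthogonal, does not change the second law. So the distance is at most $\sigma^{-1}\min_O\|x-\tilde xO\|$. The matrices $x^T\tilde x$ and $\Gamma^{1/2}\tilde\Gamma^{1/2}$ have the same nonzero singular values. Writing $\|\cdot\|_1$ for their sum,

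$$\min_O\|x-\tilde xO\|^2=\operatorname{tr}\Gamma+\operatorname{tr}\tilde\Gamma-2\|\Gamma^{1/2}\tilde\Gamma^{1/2}\|_1\le\|\Gamma^{1/2}-\tilde\Gamma^{1/2}\|^2.$$

In terms of the eigenvalues and eigenvectors of $\Gamma$ and $\tilde\Gamma$, the last expression is $\sum_{i,k}(\lambda_i^{1/2}-\tilde\lambda_k^{1/2})^2\langle e_i,\tilde e_k\rangle^2$. Now use

$$(\lambda^{1/2}-\tilde\lambda^{1/2})^2\le\min\{|\lambda-\tilde\lambda|,\,(\lambda-\tilde\lambda)^2/\lambda\},$$

together with the Cauchy–Schwarz inequality for the first bound. $\square$

THEOREM 3 (Completeness). *For every $n$, $K$, $\eta>0$ and $\varepsilon>0$ there is $w>0$ with the following property. In all dimensions, every $\eta$-noisy $P\in\mathcal P(K)$ with $\delta_n(P)\ge\varepsilon$ satisfies $\mathcal W\ge w$.*

PROOF. Take a sequence of $\eta$-noisy laws in $\mathcal P(K)$ with $\mathcal W\to0$. We show that $\delta_n\to0$ along a subsequence. Rescale so that $v_X=v_Y=1$. Then $8p\sigma^4\le1$, so $\sigma\le1$, and likewise $\sigma'\le1$.

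First we remove the noise. Let $m^\circ=E|X_1^\circ-X_2^\circ|^2$ and $a^\circ_{kl}=|X_k^\circ-X_l^\circ|^2-m^\circ$. Define $b^\circ_{kl}$ similarly, and let $H^\circ$ be (2.1) for these kernels and the law of $(X^\circ,Y^\circ)$. Since $a^\circ_{12}=E[a_{12}\mid X_1^\circ,X_2^\circ]$, it has mean 0, has variance at most 1, and inherits the exponential bound. A Gaussian integral gives

$$E[e^{-sa_{12}}\mid X_1^\circ,X_2^\circ]=\gamma(s)\,e^{-s^\circ a^\circ_{12}},\qquad s^\circ=\frac s{1+4s\sigma^2},$$

with a constant $\gamma(s)$. Taking expectations shows that $\gamma(s)\ge1/K$ for $s\le\tau$. The same holds for $Y$, so

$$H^\circ(s^\circ,t^\circ)\le K^2H(s,t).$$

The map $s\mapsto s^\circ$ has derivative at most 1, and the image of $(0,\tau)$ contains $(0,\tau')$, where $\tau'=\tau/(1+4\tau)$. Hence the integral of $H^\circ$ over $(0,\tau')^2$ is at most $K^2\mathcal W^2$. By Remark 2, the arrays $(a^\circ_{kl})$ and $(b^\circ_{kl})$ are asymptotically independent.

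We can therefore couple a noiseless sample from the joint law with one from the product law, so that the differences of their arrays tend to zero in probability. Let the columns of $Q$ be an orthonormal basis of the vectors in $\mathbb R^n$ with zero sum. Distances are determined by the Gram matrix of $Q^T\mathbf X$, where $\mathbf X$ is the data matrix, and multiplication by $Q^T$ keeps the errors independent and normal. For the noiseless sample this Gram matrix is

$$\Gamma=\tfrac12m^\circ I-\tfrac12Q^T(a^\circ_{kl})Q,\qquad a^\circ_{kk}:=0.$$

Under the coupling, $\|\Gamma-\tilde\Gamma\|\to0$ in probability.

Recall that $8\sigma^2m^\circ\ge\eta$. Pass to a subsequence on which $m^\circ$ is bounded or tends to infinity. In the first case $\sigma$ is bounded away from zero, and the first bound of Lemma 3 tends to zero in probability. In the second case $\lambda_{\min}(\Gamma)\ge m^\circ/4$ with probability tending to one, and the second bound is then at most $(32/\eta)^{1/2}\|\Gamma-\tilde\Gamma\|$.

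The same argument applies to $Y$, and the two errors are independent. Averaging the conditional total variation distances gives $\delta_n\to0$. $\square$

COROLLARY 2 (Universal uniform consistency). *Let $\mathcal A\subset\mathcal P(K)$ be a family of $\eta$-noisy laws, of arbitrary dimensions, that is closed under rigid motions. Suppose that for some $n$ there are level $\alpha$ tests of independence, one for each $(p,q)$, whose power has infimum greater than $\alpha$ on $\mathcal A$. Then the power of the $\mathcal W$ test tends to one uniformly on $\mathcal A$.*

PROOF. Lemma 2 gives $\inf_{\mathcal A}\delta_n>0$. Apply Theorems 3 and 2. $\square$

**4. Results for vectors with independent coordinates.** Call a law *regular* if each of $X$ and $Y$ has independent coordinates $\xi$ with mean 0, variance 1 and $Ee^{\lambda\xi}\le e^{K_0\lambda^2}$ for all real $\lambda$. Nothing is assumed about how $X$ and $Y$ are coupled. Put $r=\min(p,q)$ and

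$$U_{kl}=\frac{\langle X_k,X_l\rangle}{\sqrt p},\quad V_{kl}=\frac{\langle Y_k,Y_l\rangle}{\sqrt q},\quad R_k=\frac{|X_k|^2-p}{\sqrt p},\quad S_k=\frac{|Y_k|^2-q}{\sqrt q}.$$

For $k\ne l$, each moment of these variables is bounded in terms of $K_0$. Below, $c>0$ denotes an absolute constant, and $C$ does not depend on $n$, the dimensions or the coupling. Define

$$\kappa=\frac{\|\operatorname{Cov}(XX^T,YY^T)\|^2}{pq}=E(U_{12}^2-1)(V_{12}^2-1)+O(r^{-1/2}).\tag{4.1}$$

The second equality holds because $\langle X_1X_1^T-I,X_2X_2^T-I\rangle/p=U_{12}^2-1-(R_1+R_2)/\sqrt p$.

We show that $\kappa$ controls all dependence between the two arrays of inner products. For multiple Wiener integrals, covariances of squares play a similar role [13], but here the joint law has no such structure.

Let $L=r^{1/8}$, let $d_2$ be the quadratic Wasserstein distance, and let $\mathcal N_\rho$ be the standard bivariate normal law with correlation $\rho$.

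LEMMA 4. *Let $P$ be regular and $r\ge C$. Let $P_1,P_2$ be probability measures, concentrated on $\{|R|,|S|\le L\}$, with densities at most $e^L$ relative to $P$. Let $\nu$ be the law of $(U_{12},V_{12})$ under $P_1\times P_2$. Then $\int e^{|u|+|v|}\,d\nu\le C$, and there is a probability measure $\pi$ on $[-1,1]$ with*

$$d_2\Big(\nu,\int\mathcal N_\rho\,d\pi(\rho)\Big)\le Cr^{-c}.$$

The proof is in the Appendix. Write $[u]$ for the point of the grid $r^{-1}\mathbb Z\cap[-L,L]$ nearest to $u$. Rounding changes each of $U_{kl},V_{kl},R_k,S_k$ by at most $Cr^{-c}$ in $L^2$.

THEOREM 4. *Let $P$ be regular and $n\le r^{1/10}$. On an extension of the probability space there are independent standard normal variables $G_{kl},G'_{kl}$, $k<l\le n$, independent of $([R_k],[S_k])_{k\le n}$, such that for all $k<l$*

$$E(U_{kl}-G_{kl})^2+E(V_{kl}-G'_{kl})^2\le C(\kappa+r^{-c}).$$

PROOF. We may assume that $r$ is large. Fix $k<l$. Let $\mathcal G$ be generated by all observations other than the $k$th and $l$th, together with

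$$[R_i],\ [S_i],\ [U_{ij}],\ [V_{ij}]\qquad(i\in\{k,l\},\ j\notin\{k,l\}).$$

Given $\mathcal G$, the $k$th and $l$th observations are independent. Each has the law $P$ conditioned on one cell of a partition with at most $(3r^2)^{2n}$ cells, the partition being determined by the other observations.

Call a cell good if its probability is at least $e^{-L}$ and neither $[R]$ nor $[S]$ is an endpoint of the grid. An observation falls in a bad cell with probability at most

$$(3r^2)^{2n}e^{-L}+CL^{-2}\le Cr^{-c}.$$

Let $\nu$ be the conditional law of $(U_{kl},V_{kl})$, and let $f(u,v)=(u^2-1)(v^2-1)$. We have

$$d_2^2(\mathcal N_\rho,\mathcal N_0)\le\rho^2+\big(1-\sqrt{1-\rho^2}\big)^2\le2\rho^2=\int f\,d\mathcal N_\rho.$$

When both cells are good, Lemma 4 applies. Its moment bound shows that the integrals of $f$ against $\nu$ and against the normal mixture differ by at most $Cr^{-c}$. By convexity of $d_2^2$ and the triangle inequality,

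$$d_2^2(\nu,\mathcal N_0)\le2\int f\,d\nu+Cr^{-c}.$$

By the Cauchy–Schwarz inequality, bad cells contribute at most $Cr^{-c}$ in absolute value to the expectation of either side. So (4.1) gives

$$E\,d_2^2(\nu,\mathcal N_0)\le2\kappa+Cr^{-c}.\tag{4.2}$$

We finish with a sequential coupling, as in [12]. Order the pairs $k<l$. The *past* of a pair consists of all rounded norms and the rounded inner products of earlier pairs. It is $\mathcal G$-measurable. By (4.2) and convexity, the law of $([U_{kl}],[V_{kl}])$ given its past has mean squared distance at most $C(\kappa+r^{-c})$ from $\mathcal N_0$.

For each value of the past, choose an optimal coupling of these two laws. Use it, with fresh randomness, to draw $(G_{kl},G'_{kl})$ given the past and $([U_{kl}],[V_{kl}])$. Earlier draws depend only on the past and on independent randomness. Hence the new pair has law $\mathcal N_0$ given the past and all earlier draws. This proves both the independence and the error bound. $\square$

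THEOREM 5 (Quadratic optimality). *Let $(X^\circ,Y^\circ)$ be regular, and let $P$ be the law of $(X^\circ+\sigma Z,\,Y^\circ+\sigma Z')$, where $\sigma>0$. Let $\delta_n^{\rm rad}$ be the total variation distance between the laws of $n$ copies of $(|X^\circ|,|Y^\circ|)$ under the joint law and under the product law. For $0<\varepsilon<1$ there is $C=C(K_0,\sigma,\varepsilon)$ such that for all $n$*

$$\delta_n(P)\le\delta_n^{\rm rad}+Cn\,(\mathcal W^{1-\varepsilon}+r^{-c}).\tag{4.3}$$

*Consequently, if $|X^\circ|$ and $|Y^\circ|$ are independent and $N(P)\le r^c/(4C)$, then the $\mathcal W$ test has power at least $1-\beta$ with $C'N(P)^{2/(1-\varepsilon)}$ observations. Here $C'$ depends only on $K_0,\sigma,\varepsilon,\alpha,\beta$.*

PROOF. Taking $c\le1/10$, we may assume $n\le r^{1/10}$. Apply Theorem 4 to the law of $(X^\circ,Y^\circ)$ and to the product of its marginals, for which $\kappa=0$. Couple the two samples so that their rounded norms and normal arrays agree outside an event of probability at most $\delta_n^{\rm rad}$. Their Gram matrices $\Gamma=(\langle X_k^\circ,X_l^\circ\rangle)$ and $\tilde\Gamma$ then satisfy

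$$E\big[\|\Gamma-\tilde\Gamma\|^2;\ \text{agreement}\big]\le Cpn^2(\kappa+r^{-c}).$$

Also $E\|\Gamma-pI\|^2\le Cpn^2$, so $\lambda_{\min}(\Gamma)\ge p/2$ except with probability $Cn^2/p$. The same holds for $Y^\circ$. Lemma 3 gives

$$\delta_n(P)\le\delta_n^{\rm rad}+Cn(\sqrt\kappa+r^{-c}).$$

It remains to prove $\sqrt\kappa\le C\mathcal W^{1-\varepsilon}$. For the noisy vectors put $\zeta=(|X|^2-E|X|^2)/v_X$, define $\zeta'$ from $Y$ in the same way, and let

$$\Theta(s,t)=\frac{\operatorname{Cov}(e^{-s\zeta}XX^T,\,e^{-t\zeta'}YY^T)}{v_Xv_Y}.$$

Noise does not change $\operatorname{Cov}(XX^T,YY^T)$, and $v_X^2\asymp p$, $v_Y^2\asymp q$. Therefore $\|\Theta(0,0)\|\asymp\sqrt\kappa$.

In the identity

$$e^{-sa_{12}}=e^{-s\zeta_1}e^{-s\zeta_2}\exp(2s\langle X_1,X_2\rangle/v_X)$$

expand the last factor in its power series, and do the same for $Y$. Every resulting term of $H$ is a squared norm. Keeping the term of degree $(2,2)$ gives

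$$H(s,t)\ge4s^2t^2\|\Theta(s,t)\|^2.$$

Each derivative of $\Theta$ is bounded on $[0,\tau]^2$, uniformly in the dimensions. Indeed, its squared norm is bounded by expectations of products of $\langle X_1,X_2\rangle^2/p$, $\langle Y_1,Y_2\rangle^2/q$, and factors $|\zeta|^je^{-s\zeta}$ and $|\zeta'|^je^{-t\zeta'}$. These have bounded moments of every order, the exponentials by the first inequality in (2.4).

Let $e$ be a unit tensor in the direction of $\Theta(0,0)$, and put $f(s,t)=st\langle\Theta(s,t),e\rangle$. Sobolev embedding and interpolation on the square give, for any integer $j>4$,

$$\|\Theta(0,0)\|=\partial_s\partial_tf(0,0)\le C\|f\|_{W^{4,2}}\le C\|f\|_{L^2}^{1-4/j}\|f\|_{W^{j,2}}^{4/j}\le C\mathcal W^{1-4/j}.$$

Choosing $j\ge4/\varepsilon$ proves (4.3). For the last assertion take $n=N(P)$ in (4.3), which gives $\mathcal W^{1-\varepsilon}\ge1/(4CN(P))$, and apply Theorem 2. $\square$

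The term $\delta_n^{\rm rad}$ concerns only two real variables. The restriction on $N(P)$ cannot be removed: once $N(P)$ is comparable with the dimension, no single test comes within a power of it.

THEOREM 6. *There are absolute constants $C,c>0$ with the following property. Let $p=q$ be large, and consider any level $\alpha$ test based on at most $e^{cp}$ observations. There is a law $P$ as in Theorem 5, with $\sigma=1$ and with $X^\circ,Y^\circ$ uniform on $\{-1,1\}^p$, such that $N(P)\le Cp$ and the power of the test is at most $\alpha+e^{-cp}$.*

PROOF. The product law $P_0$ is fixed by these marginals. Under $P_0$, for any orthogonal $O$ and small $\lambda$, we have $Ee^{\lambda X^TOY}\le Ee^{\lambda^2|Y|^2}\le e^{C\lambda^2p}$. So there is $c_1>0$ with

$$P_0(X^TOY\ge p/4)\le e^{-2c_1p}.$$

Let $M=\lfloor e^{c_1p}\rfloor$. Choose diagonal sign matrices $D_1,\dots,D_M$, and set $Y^\circ=D_JX^\circ$, with $J$ uniform on $\{1,\dots,M\}$ and independent of $X^\circ$.

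Take $n=\lceil C_0p\rceil$ observations and center each sample at its mean. Reject if all centered vectors have norm at most $2\sqrt p$, and there are orthogonal $O,O'$ such that every centered pair $(x,y)$ satisfies

$$\max_j\,(Ox)^TD_jO'y\ge p/2.$$

This test depends only on distances. The sample means have norm $O_P(1)$. So under $P$ the test rejects with probability tending to one, as the choice $O=O'=I$ shows.

Under $P_0$, undo the centering and replace $(O,O')$ by a point of a $1/100$-net in operator norm, which can be taken of size $e^{Cp^2}$. Outside an event of probability $o(1)$, rejection implies that the maxima remain above $p/4$. Hence the rejection probability is at most $e^{Cp^2-c_1pn}+o(1)$. For $C_0$ large this tends to zero, so $N(P)\le Cp$ for every choice of the $D_j$.

Now choose the $D_j$ independently and uniformly. A sample of size $n'$ has law $P_0^{n'}$ conditionally on its indices $J$ being distinct. So the average power of the given test is at most $\alpha+n'^2/M$. Take $c=c_1/4$, and a choice of the $D_j$ with at most average power. $\square$

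**5. Examples.** Suppose that each of $X$ and $Y$ has independent standardized coordinates with bounded eighth moments. Linearizing the square root gives $|X_1-X_2|=\sqrt{m_X}+v_Xa_{12}/(2\sqrt{m_X})+O(p^{-1/2})$ in $L^2$. Double centering then yields the reduction found in [22]:

$$\mathcal R^2(X,Y)=\frac{\|\operatorname{Cov}(X,Y)\|^2}{\sqrt{pq}}+O(r^{-1/2}).\tag{5.1}$$

EXAMPLE 1. Let $X$ be standard normal, and obtain $Y$ by multiplying its coordinates by independent standard normal variables. This is Example 2 of [20], where $p=5$. By (5.1), $\mathcal R\to0$ as $p\to\infty$. On the other hand, $Ea_{12}b_{12}=10^{-1/2}$ for every $p$. By Theorems 1 and 2, one sample size suffices for the $\mathcal W$ test in all dimensions.

EXAMPLE 2. Let $X$ be uniform on $\{-1,1\}^p$, $p\ge2$, and let $Y=\xi X$ with a single independent random sign $\xi$. The norms are constant, each coordinate of $X$ is independent of each coordinate of $Y$, and $\mathcal R\to0$. But $|a_{12}|=|b_{12}|$, and $a_{12}$ is asymptotically normal. Again $\inf_p\mathcal W>0$, and one sample size suffices.

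EXAMPLE 3. Theorem 1 needs a moment condition. Let $p\equiv1\pmod4$ be prime, and let $\chi_{ij}$ be the Legendre symbol of $i-j$. The matrix $\chi$ has eigenvalues $0$ and $\pm\sqrt p$, the last two with equal multiplicity. Let $X$ be uniform on $p$ vectors with Gram matrix $\sqrt p\,I+\chi$, and let $Y=\xi X$ as above.

In the limit $\sqrt2a_{kl}$ is a fair sign and $b_{kl}=\xi_k\xi_la_{kl}$, so statement (ii) of Theorem 1 holds. Yet $a_{12}a_{13}a_{23}=b_{12}b_{13}b_{23}$ in the limit, and this product takes both signs with equal probability because $\operatorname{tr}\chi^3=0$. So statement (iii) fails.

**6. Summary.** Under a moment condition on the marginals, the standardized distance covariance characterizes independence of distance matrices uniformly over all dimensions. For noisy data, one permutation test is uniformly consistent on every invariant family that admits a uniformly consistent test. For regular laws in high dimension, the only sources of detectable dependence are the norms and the single coefficient $\kappa$.

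The constant in Theorem 3 comes from compactness and is not explicit. Theorem 6 shows that the corresponding loss in sample size is at least exponential in general, for every test. The loss is essentially at most quadratic under the conditions of Theorem 5, where $N(P)$ is below a small power of the dimension. We have not determined what happens between that power and $N(P)\asymp p$.

## APPENDIX

PROOF OF LEMMA 4. Sarmanov and Bratoeva [16] showed that a bivariate law with a diagonal Hermite expansion is a mixture of the laws $\mathcal N_\rho$. We first show that positivity forces the expansion of $\nu$ to be nearly diagonal, and then give a quantitative form of their argument. Write $U=U_{12}$ and $V=V_{12}$.

*A bound for the Laplace transform.* Let $h=\lceil L\rceil$ and $|s|\le2L$. Take $X_1,\dots,X_h$ from $P_1$ and $X'_1,\dots,X'_h$ from $P_2$, all independent. Two applications of Jensen's inequality give

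$$(Ee^{sU})^{h^2}\le E\exp\Big(\frac s{\sqrt p}\Big\langle\sum_iX_i,\sum_jX'_j\Big\rangle\Big).$$

Changing all $2h$ laws to $P$ costs a factor of at most $e^{2hL}$. The expectation then becomes a product of $p$ factors $Ee^{\lambda\xi\xi'}$. Here $\lambda=sh/\sqrt p$ is small, and $\xi,\xi'$ are independent, standardized and sub-Gaussian with constant $K_0$. Each factor is at most $\exp(\lambda^2/2+C|\lambda|^3)$. Since $|s|^3h\le16\sqrt p$,

$$Ee^{sU}\le\exp\big(2+s^2/2+C|s|^3h/\sqrt p\big)\le Ce^{s^2/2}.$$

The same holds for $V$. By convexity,

$$Ee^{sU+tV}\le Ce^{(|s|+|t|)^2/2}\qquad(|s|,|t|\le L).\tag{A.1}$$

This includes the moment bound of the lemma. It holds under $P_1\times P_1$ and $P_2\times P_2$ as well.

*The expansion is nearly diagonal.* Mehler's formula states that

$$M_z(x,x')=(1-z^2)^{-p/2}\exp\frac{2z\langle x,x'\rangle-z^2(|x|^2+|x'|^2)}{2(1-z^2)}=\sum_{\mu}z^{|\mu|}h_\mu(x)h_\mu(x'),$$

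where the $h_\mu$ are the orthonormal Hermite polynomials on $\mathbb R^p$. On the sets carrying $P_1$ and $P_2$ we have $|R|\le L$, and so $|U|\le2\sqrt p$. Thus, for complex $|s|\le L$,

$$M_{s/\sqrt p}=\exp\{sU-s^2/2+O(L^3/\sqrt p)\}=e^{sU-s^2/2}\{1+O(1/L)\}.\tag{A.2}$$

Under $P_1\times P_2$ put

$$\Phi(s,t)=E\big[M_{s/\sqrt p}(X_1,X_2)\,M_{t/\sqrt q}(Y_1,Y_2)\big]=\sum_{j,k}\phi_{jk}s^jt^k.$$

By (A.1) and (A.2), $0<\Phi(s,t)\le Ce^{|st|}$ for real $|s|,|t|\le L$.

Each $\phi_{jk}$ is the inner product of a vector of Hermite moments of $P_1$ with the same vector for $P_2$. Hence $|\phi_{jk}|\le\bar\phi_{jk}$, the average of the corresponding coefficients for $P_1\times P_1$ and $P_2\times P_2$. These coefficients are nonnegative, and $\sum\bar\phi_{jk}s^jt^k\le Ce^{st}$ on $[0,L]^2$.

Put $A=\sqrt L$. For complex $|s|,|t|\le A$,

$$\sum_{j>k}\bar\phi_{jk}|s|^j|t|^k\le\frac1A\sum_{j,k}\bar\phi_{jk}(A|s|)^j(|t|/A)^k\le\frac CAe^{|st|},$$

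and similarly for $j<k$. With $F(u)=\sum_j\phi_{jj}u^j$, so that $F(0)=1$, we obtain

$$\Phi(s,t)=F(st)+O(e^{|st|}/A)\qquad(|s|,|t|\le A).\tag{A.3}$$

*The mixing measure.* By (A.2) and (A.3), $Ee^{AU-A^2/2}=1+O(1/A)$. Let $E_*$ denote expectation under the law with density proportional to $e^{AU}$, and let $\rho_0=V/A$. For real $|u|\le A$,

$$E_*e^{u\rho_0}=\{1+O(1/A)\}\,e^{u^2/(2A^2)}\,\Phi(A,u/A).\tag{A.4}$$

Taking $u=\pm A$ shows that $w=(|\rho_0|-1)_+$ satisfies $E_*e^{Aw}\le C$. Let $\rho$ be the point of $[-1,1]$ nearest to $\rho_0$, and let $\pi$ be its law under $E_*$. By convexity,

$$E_*|e^{u\rho_0}-e^{u\rho}|\le e^{|u|}E_*(e^{|u|w}-1)\le Ce^{|u|}|u|/A.$$

Together with (A.3) and (A.4), this gives

$$F(u)=\int e^{u\rho}\,d\pi(\rho)+O(e^{|u|}A^{-1/2})\qquad(|u|\le A^{1/2}).\tag{A.5}$$

*Conclusion.* Put $B=A^{1/4}=r^{1/64}$. Apply (A.2), (A.3) and (A.5) at the point $(is,it)$, and use $|st|\le(s^2+t^2)/2$. For real $|s|,|t|\le B$,

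$$Ee^{isU+itV}=\int e^{-(s^2+t^2)/2-\rho st}\,d\pi(\rho)+O(B^{-2}).$$

The integral is the characteristic function of $\int\mathcal N_\rho\,d\pi$.

Convolve both laws with $N(0,I/B)$, which moves each by $O(B^{-1/2})$ in $d_2$. By Fourier inversion the resulting densities differ by at most $C/B$. Both laws have bounded fourth moments. Integrating over $[-B^{1/4},B^{1/4}]^2$ and bounding the tails therefore gives a total variation distance of at most $CB^{-1/2}$. A maximal coupling and the Cauchy–Schwarz inequality now give $d_2^2\le CB^{-1/4}$. $\square$

## REFERENCES

[1] ALBERT, M., LAURENT, B., MARREL, A. and MEYNAOUI, A. (2022). Adaptive test of independence based on HSIC measures. *Ann. Statist.* **50** 858–879.

[2] BERRETT, T. B., KONTOYIANNIS, I. and SAMWORTH, R. J. (2021). Optimal rates for independence testing via U-statistic permutation tests. *Ann. Statist.* **49** 2457–2490.

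[3] CHAKRABORTY, S. and ZHANG, X. (2021). A new framework for distance and kernel-based metrics in high dimensions. *Electron. J. Stat.* **15** 5455–5522.

[4] CHUNG, F. R. K., GRAHAM, R. L. and WILSON, R. M. (1989). Quasi-random graphs. *Combinatorica* **9** 345–362.

[5] GAO, L., FAN, Y., LV, J. and SHAO, Q.-M. (2021). Asymptotic distributions of high-dimensional distance correlation inference. *Ann. Statist.* **49** 1999–2020.

[6] GRETTON, A., BOUSQUET, O., SMOLA, A. and SCHÖLKOPF, B. (2005). Measuring statistical dependence with Hilbert–Schmidt norms. In *Algorithmic Learning Theory* 63–77. Springer, Berlin.

[7] HAN, Q. and SHEN, Y. (2021). Generalized kernel distance covariance in high dimensions: Non-null CLTs and power universality. arXiv:2106.07725.

[8] HELLER, R., HELLER, Y. and GORFINE, M. (2013). A consistent multivariate test of association based on ranks of distances. *Biometrika* **100** 503–510.

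[9] HUO, X. and SZÉKELY, G. J. (2016). Fast computing for distance covariance. *Technometrics* **58** 435–447.

[10] KIM, I., BALAKRISHNAN, S. and WASSERMAN, L. (2022). Minimax optimality of permutation tests. *Ann. Statist.* **50** 225–251.

[11] LYONS, R. (2013). Distance covariance in metric spaces. *Ann. Probab.* **41** 3284–3305.

[12] MARTON, K. (1996). Bounding $\bar d$-distance by informational divergence: A method to prove measure concentration. *Ann. Probab.* **24** 857–866.

[13] NOURDIN, I. and ROSIŃSKI, J. (2014). Asymptotic independence of multiple Wiener–Itô integrals and the resulting limit laws. *Ann. Probab.* **42** 497–526.

[14] PAN, W., WANG, X., ZHANG, H., ZHU, H. and ZHU, J. (2020). Ball covariance: A generic measure of dependence in Banach space. *J. Amer. Statist. Assoc.* **115** 307–317.

[15] RAMDAS, A., REDDI, S. J., PÓCZOS, B., SINGH, A. and WASSERMAN, L. (2015). On the decreasing power of kernel and distance based nonparametric hypothesis tests in high dimensions. In *Proc. 29th AAAI Conference on Artificial Intelligence*.

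[16] SARMANOV, O. V. and BRATOEVA, Z. N. (1967). Probabilistic properties of bilinear expansions of Hermite polynomials. *Theory Probab. Appl.* **12** 470–481.

[17] SEJDINOVIC, D., SRIPERUMBUDUR, B., GRETTON, A. and FUKUMIZU, K. (2013). Equivalence of distance-based and RKHS-based statistics in hypothesis testing. *Ann. Statist.* **41** 2263–2291.

[18] SHEKHAR, S., KIM, I. and RAMDAS, A. (2022). A permutation-free kernel independence test. arXiv:2212.09108.

[19] SZÉKELY, G. J. and RIZZO, M. L. (2014). Partial distance correlation with methods for dissimilarities. *Ann. Statist.* **42** 2382–2412.

[20] SZÉKELY, G. J., RIZZO, M. L. and BAKIROV, N. K. (2007). Measuring and testing dependence by correlation of distances. *Ann. Statist.* **35** 2769–2794.

[21] YAN, J. and ZHANG, X. (2023). Kernel two-sample tests in high dimensions: Interplay between moment discrepancy and dimension-and-sample orders. *Biometrika* **110** 411–430.

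[22] ZHU, C., ZHANG, X., YAO, S. and SHAO, X. (2020). Distance-based and RKHS-based dependence metrics in high dimension. *Ann. Statist.* **48** 3366–3394.
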